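\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\obd}{\omega_{BD}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\large\bf Maximal Cross Section of a Resonant-Mass Detector\\
for Scalar and Tensor Gravitational Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cross sections for the scalar and tensor gravitational waves of the
Jordan-Brans-Dicke theory are known for solid and hollow spheres, and a sum
rule fixes their total over all the resonances of an elastic body. In this
paper we ask how much of that total can be placed in one arbitrarily narrow
line, when mass, material and frequency are given and the shape is free. Let
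$R$ be the radius of the solid sphere of the given mass and $k$ the wave number
of shear waves at the given frequency. We show that for large $kR$ the best
sky-averaged cross section is the entire sum rule, up to a relative deficit of
exact order $1/kR$. For small $kR$ it tends to a lower value, which we compute
in closed form. Both limits are approached by explicit omnidirectional bodies
made of a single material. For Poisson ratio $1/3$ the tensor and scalar
coefficients, $2.98$ and $4.55$ for the solid sphere, have the sharp upper
limits $3\pi/2$ and $9\pi/4$. Finally we discuss the consequences for the
detection of bursts.
\end{abstract}

\section{Introduction}

A scalar partner of the graviton appears in many extensions of General
Relativity, the simplest of which is the theory of Jordan, Brans and Dicke
(JBD) \cite{jbd}. Such a field adds a breathing polarization to the two tensor
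polarizations of a gravitational wave (GW). An elastic sphere responds to all
three, from any direction, and can tell them apart \cite{wp,lobo}.

The cross sections of the solid sphere in the JBD theory were computed by
Bianchi, Brunetti, Coccia, Fucito and Lobo \cite{bbcfl}. Integrated over a
resonance, the tensor and scalar cross sections have the form
\be
\Sigma_T=F\,\frac{GMv_s^2}{c^3}\,\frac{2\obd+3}{2(\obd+2)},\qquad
\Sigma_S=H\,\frac{GMv_s^2}{c^3}\,\frac{1}{\obd+2},
\label{FH}
\ee
where $M$ is the mass, $v_s$ the sound velocity in a thin bar and $\obd$ the
JBD parameter. The pure numbers $F$ and $H$ measure how well the geometry uses
the material. The computation has since been extended to massive scalars
\cite{mn} and to hollow spheres \cite{cfflo,cfls}; none of the resonances
tabulated in \cite{cfls} has a larger coefficient than the fundamental modes of
the solid sphere. Resonant spheres remain under study \cite{db}, and numerical
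shape optimization has recently been applied to microwave cavities
\cite{fhkm}.

For a general body there are sum rules. The integral of the tensor cross
section over all frequencies is fixed by the shear modulus, and its integral
with weight $\omega^{-2}$ by the moment of inertia; see \cite{moh} for both,
and \cite{swp} for earlier dispersion relations. These rules give upper bounds
on $F$. They do not say whether one resonance can come close to the bounds, and
to our knowledge the largest possible values of $F$ and $H$ have not been
determined.

In this paper we maximize over all shapes. For an isotropic material with
Poisson ratio $-1/3<\nu<1/2$ we obtain
\be
\sup F=\frac{2\pi}{1+\nu},\qquad \sup H=\frac{\pi}{(1+\nu)(1-2\nu)} .
\label{sup}
\ee
The two values are approached by the same body, in the same line, for all
directions and polarizations. A line is here a group of modes whose spread in
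frequency can be made smaller than any given linewidth. When mass and frequency
are both prescribed, we prove that (\ref{sup}) is missed by a surface term, for
which we give upper and lower bounds of the same order. We also find the exact
optimum in the opposite limit of a light detector.

The difficulty is that (\ref{sup}) requires a free vibration whose stress is
almost uniform and, for scalar waves, in general fully three-dimensional. We
produce one by cutting the body into small blocks and joining them with
slightly curved fibres, which open under compression because of their own
inertia. Several known ideas enter. Thin walls that let blocks of solid slip
were used in statics by Milton, Briane and Harutyunyan \cite{mbh}. Our joints
are inerters \cite{smith} based on inertial amplification \cite{yhk}, and
frequency dependent moduli due to hidden masses appear in \cite{ms}. For the
Laplacian, an analogous saturation was obtained in \cite{bfnt} by means of
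perforated domains. The upper bounds start from a dynamical version of the
argument of Hashin and Shtrikman \cite{hs}, whose static form at high porosity
is studied in \cite{bk}.

\section{Scalar and Tensor GWs on an Elastic Body}

A linearly polarized plane wave of the JBD theory can be written
$h_{ij}=h(t)e_{ij}$ at the detector. For propagation along the third axis,
\be
e=\operatorname{diag}(1,-1,0)\quad\text{(tensor)},\qquad
e=\operatorname{diag}(1,1,0)\quad\text{(scalar)} .
\label{pol}
\ee
Rotating $e$ gives the other directions and polarization angles, and
$\langle\cdots\rangle$ will denote the average over all rotations. For
$h=h_0\cos\omega t$ the energy flux is \cite{bbcfl}
\be
\Phi=\frac{c^3\omega^2h_0^2}{32\pi G_X},\qquad
G_T=G\,\frac{2\obd+3}{2(\obd+2)},\qquad G_S=\frac{G}{2(\obd+2)},
\label{flux}
\ee
with $X=T,S$ for the two kinds of wave.

By a detector we mean a bounded connected Lipschitz region $\Omega$ of volume
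$V=M/\rho$, with free surface, filled with a homogeneous linearly elastic
material of density $\rho$. A displacement $u$ has strain
$\varepsilon(u)=\sym\nabla u$ and stress
$C\varepsilon=2\mu\varepsilon+\lambda(\tr\varepsilon)\one$. Young's modulus is
$Y=\rho v_s^2=2\mu(1+\nu)$. We write
\be
(u,v)=\int_\Omega\rho\,u\cdot v,\qquad
\E(u,v)=\int_\Omega\varepsilon(u):C\varepsilon(v),
\ee
and we measure a stress $\tau$ by its energy,
\be
|\tau|_*^2=\tau:C^{-1}\tau=\frac{(1+\nu)|\tau|^2-\nu(\tr\tau)^2}{Y},\qquad
\|\tau\|_*^2=\int|\tau|_*^2 ,
\label{norm}
\ee
where $|\tau|^2=\tau:\tau=\tau_{ij}\tau_{ij}$. The normal modes $u_N$, rigid
motions included, satisfy $\E(u_N,v)=\omega_N^2(u_N,v)$ for all
$v\in H^1(\Omega)$. They are complete, and we take them orthonormal.

As in \cite{bbcfl}, we neglect self-gravity, assume the detector to be small
compared with the GW wavelength, and work to lowest order in $G$, where the
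total and the absorption cross sections agree. The wave exerts the force
density $\frac12\rho\ddot h\,ex$. The amplitude of a weakly damped mode
therefore obeys
\be
\ddot A_N+\Gamma\dot A_N+\omega_N^2A_N=\tfrac12\ddot h\,q_N,\qquad
q_N=(u_N,ex).
\ee
Dividing the time average of $\Gamma\dot A_N^2$ by (\ref{flux}), we find near
resonance
\be
\sigma_N(\omega)=\frac{\pi G_X}{c^3}\,S_N\,
\frac{\Gamma}{(\omega-\omega_N)^2+\Gamma^2/4},\qquad S_N=\omega_N^2q_N^2 .
\label{lorentz}
\ee
The integrated cross section $\int\sigma_N\,d\omega/2\pi$ is
$\pi G_XS_N/c^3$. A resonance whose modes have total strength $S=\sum S_N$ thus
has the coefficients
\be
F=\frac{\pi S}{YV}\quad\text{(tensor)},\qquad
H=\frac{\pi S}{2YV}\quad\text{(scalar)} .
\label{coef}
\ee
Expanding the field $ex$, whose strain is $e$, in normal modes gives
\be
\sum_NS_N=\E(ex,ex)=VB,\qquad
B=e:Ce=\begin{cases}4\mu&\text{(tensor)},\\4(\lambda+\mu)&\text{(scalar)}.\end{cases}
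\label{sumrule}
\ee
The tensor case is the known sum rule \cite{moh}.

The solid sphere will be our term of comparison. For $\nu=1/3$ its fundamental
quadrupole resonance has $F=2.98$ \cite{bbcfl}. Its radial modes are
proportional to $j_1(zr/R)\hat x$ and couple to the part $\frac23\one$ of the
scalar polarization, so that (\ref{coef}) gives
\be
H=\frac{2\pi(\lambda+2\mu)}{3Y}\,
\frac{z^3j_2(z)^2}{\int_0^zx^2j_1(x)^2dx},
\ee
in agreement with the analytic formula of \cite{bbcfl}. For $\nu=1/3$ the
frequency equation is $zj_0=j_1$. Then $j_2=2j_0$, the integral equals
$\frac12z^3(j_1^2-j_0j_2)$, and $H=8\pi/(z^2-2)$. The first root, $z=2.7437$,
gives $H=4.55$.\footnote{The monopole entries in Table 1 of the preprint of
\cite{bbcfl} ($1.14,\dots$) are one quarter of the values of its own formula.
Those of \cite{cfls} for a nearly solid sphere ($0.909,\dots$) are one fifth.
We compare with the larger value $4.55$, and multiply the monopole entries of
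\cite{cfls} by five.}

\section{Cross Sections for Detectors of Arbitrary Shape}

We begin by defining the quantity to be maximized. Fix a frequency $\omega_0$
and a relative half-width $0<\gamma\le1/2$, and let
\be
S=\sum_{|\omega_N-\omega_0|\le\gamma\omega_0}S_N .
\ee
For $\gamma\omega_0\ll\Gamma$ these modes respond as a single oscillator, and
their cross section is the Lorentzian (\ref{lorentz}) with strength $S$. An
exactly degenerate multiplet, such as those of the sphere, is a special case.
The best strength per unit volume is
\be
s=\lim_{\gamma\to0}\ \sup_{|\Omega|=V}\frac{\langle S\rangle}{V}.
\label{opt}
\ee
A dilation of $\Omega$ rescales the frequencies and leaves $S_N/V$ unchanged.
For a given material and kind of wave, $s$ therefore depends only on $kR$,
where
\be
k=\omega_0\sqrt{\rho/\mu},\qquad V=\tfrac43\pi R^3 .
\ee

Let $w=\sum q_Nu_N$, summed over the band. This is the projection of $ex$ on
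the modes of the band, orthogonal with respect to $\E$. Hence
\be
S=\E(w,w),\qquad VB-S=\E(ex-w,ex-w)=\min_v\E(ex-v,ex-v),
\label{dist}
\ee
where $v$ runs over the combinations of these modes.

Besides $B$, a second modulus will appear. For a unit vector $n$, let $\Pi_n$
be the projection, orthogonal in the norm $|\cdot|_*$, on the plane stresses,
{\it i.e.}\ on the tensors with $\tau n=0$. Maximizing $2\tau:e-|\tau|_*^2$
over them gives
\be
|\Pi_nCe|_*^2=\frac{Y}{1+\nu}\Big[|e|^2-2|en|^2+(n\cdot en)^2
+\frac{\nu}{1-\nu}(\tr e-n\cdot en)^2\Big].
\label{plane}
\ee
We have $\langle|en|^2\rangle=|e|^2/3$, $\langle n\cdot en\rangle=\tr e/3$ and
$\langle(n\cdot en)^2\rangle=[2|e|^2+(\tr e)^2]/15$. The average of
(\ref{plane}) is thus independent of $n$ and equals
\be
P=\frac{Y}{15(1-\nu^2)}\times
\begin{cases}14-10\nu&\text{(tensor)},\\18+10\nu&\text{(scalar)}.\end{cases}
\label{P}
\ee
Note that $B-P=\langle|(1-\Pi_n)Ce|_*^2\rangle>0$. The next two subsections
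treat tensor and scalar waves together.

\subsection{Upper Bounds}

The stresses orthogonal to the plane stresses are $C\sym(y\otimes n)$, with $y$
a vector. Such a stress has squared norm
$\mu|y|^2+(\lambda+\mu)(y\cdot n)^2\ge\mu|y|^2$, and its scalar product with
$\tau$ is $y\cdot\tau n$. Therefore
\be
|(1-\Pi_n)\tau|_*\le|\tau n|/\sqrt\mu .
\ee
Let $\tau$ be a stress field and $g$ a function on all of space, with $\tau$,
$\dv\tau$ and $g$ square integrable. At the wave vector $\xi=|\xi|n$ their
Fourier transforms satisfy
\be
|\hat g|\,|(1-\Pi_n)Ce|_*\le|\hat\tau-\hat g\,Ce|_*
+\frac{|\hat\tau\xi|}{\sqrt\mu\,|\xi|}.
\ee
For any $q>0$, the Cauchy-Schwarz inequality bounds the square of the right
hand side by
$(1+q^2/|\xi|^2)\,[\,|\hat\tau-\hat gCe|_*^2+|\hat\tau\xi|^2/\mu q^2\,]$. We
let $\tau$, but not $g$, depend on $e$, average over rotations and integrate
over $\xi$. This gives
\be
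\Big\langle\|\tau-g\,Ce\|_*^2+\frac1{\mu q^2}\int|\dv\tau|^2\Big\rangle
\ge(B-P)\,I_q(g),
\label{basic}
\ee
where
\be
I_q(g)=\int\frac{d^3\xi}{(2\pi)^3}\,\frac{|\xi|^2|\hat g|^2}{|\xi|^2+q^2}
=\frac12\iint\frac{q^2\exp(-q|y|)}{4\pi|y|}\,|g(x+y)-g(x)|^2\,d^3x\,d^3y .
\label{Iq}
\ee

In the rest of this subsection $\theta$ is the characteristic function of
$\Omega$, and $w$ and $\tau=C\varepsilon(w)$ are continued by zero outside
$\Omega$. Since the surface is free, $\dv\tau=-\rho\sum\omega_N^2q_Nu_N$ holds
in all of space, with no surface term.

Consider first a light detector, $kR<1$. We have
$\|\tau-\theta Ce\|_*^2=VB-S$ and $\int|\dv\tau|^2\le(1+\gamma)^2\mu k^2S$.
Moreover $\int_\Omega d^3y/4\pi|x-y|\le R^2/2$, because the integral is largest
for a ball centred at $x$. Hence $I_q(\theta)\ge V(1-q^2R^2/2)$. Taking
$g=\theta$ and $q^2=k/R$ in (\ref{basic}), and letting $\gamma\to0$, we obtain
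\be
s\le\frac{P+\frac12(B-P)\,kR}{1-kR}\qquad(kR<1).
\label{uplight}
\ee

For a heavy detector we have to localize (\ref{basic}) near the surface. We use
units with $\rho=\mu=\omega_0=1$, so that $k=1$, and denote by
$c_1,c_2,\dots$ positive constants which depend only on $\nu$. Write
$\dv\tau=-w+f$. Then $\int|f|^2\le c_1\gamma^2V$, and the density
\be
\Delta(x)=\big\langle|\tau-\theta Ce|_*^2+|f|^2\big\rangle
\quad\text{satisfies}\quad
\int\Delta\le VB-\langle S\rangle+c_1\gamma^2V .
\label{Delta}
\ee
Let $\zeta=1$ or $\zeta=\exp(-|x-x_0|)$, so that $|\nabla\zeta|\le\zeta$.
Multiplying $w=f-\dv\tau$ by $\zeta^2w$ and integrating by parts gives
\be
\int\zeta^2|w|^2\le\int\zeta^2\big(|\tau|_*^2+2|\tau||w|+|f||w|\big).
\ee
It follows that $\int\zeta^2|w|^2$, and with it $\int|\dv(\zeta\tau)|^2$, is at
most $c_2\int\zeta^2(|\tau|_*^2+|f|^2)$. We apply (\ref{basic}) to $\zeta\tau$
and $g=\zeta\theta$, with $q$ a positive integer, and get
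\be
I_q(\zeta\theta)\le c_3\int\zeta^2\Delta+\frac{c_3}{q^2}\int\zeta^2\theta .
\label{loc1}
\ee

To bound the left hand side from below, set
$Z(y)=\int\zeta(x)^2\theta(x)[1-\theta(x+y)]\,d^3x$. If $x$ lies in $\Omega$
and $x+qy$ does not, at least one of the $q$ steps $x+jy\to x+(j+1)y$ leaves
$\Omega$. For $|y|\le1/q$ the weight $\zeta^2$ changes along the way by a
factor of at most $\exp(2)$, so that $Z(qy)\le\exp(2)\,q\,Z(y)$. In (\ref{Iq})
we keep only $|y|\le1/q$ and only the pairs with exactly one point in $\Omega$.
This yields
\be
I_q(\zeta\theta)\ge\frac{q^3}{4\pi\exp(1)}\int_{|y|\le1/q}Z\,d^3y
\ge\frac{c_4}{q}\int_{|y|\le1}Z\,d^3y
=\frac{c_4}{q}\int\zeta^2\theta\,\mathcal V ,
\ee
where $\mathcal V(x)$ is the volume of empty space within unit distance of $x$.
Combining with (\ref{loc1}),
\be
\int\zeta^2\Delta\ge\frac{c_5}{q}\int\zeta^2\theta\,\mathcal V
-\frac1{q^2}\int\zeta^2\theta .
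\label{loc2}
\ee

Let $\bar\theta(x)$ be the mean of $\theta$ on the ball of radius $1/2$ about
$x$. Then $|\nabla\bar\theta|\le3/2$ and
$\mathcal V\ge\frac\pi6(1-\bar\theta)$. There are two cases.

Suppose that the set $\{\bar\theta\ge3/4\}$ has volume at most $V/2$. Then
$\int\theta\,\mathcal V\ge\pi V/48$, and (\ref{loc2}) with $\zeta=1$ and a
large fixed $q$ gives $\int\Delta\ge c_6V$.

Otherwise all the sets $\{\bar\theta>t\}$ with $1/4<t<3/4$ have volume larger
than $V/2$. By the coarea formula and the isoperimetric inequality, the layer
$\mathcal L=\{1/4<\bar\theta<3/4\}$ satisfies
\be
\tfrac32|\mathcal L|\ge\int_{\mathcal L}|\nabla\bar\theta|
\ge\tfrac12(36\pi)^{1/3}(V/2)^{2/3}.
\ee
For $x_0\in\mathcal L$, the ball of radius $1/2$ about $x_0$ is at least one
quarter full and one quarter empty. With $\zeta=\exp(-|x-x_0|)$ we thus have
$\int\zeta^2\theta\,\mathcal V\ge(\pi/24)^2\exp(-1)$, while $\int\zeta^2=\pi$.
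For a large fixed $q$, (\ref{loc2}) gives $\int\zeta^2\Delta\ge c_7$.
Integration over $x_0\in\mathcal L$ leads to
$\pi\int\Delta\ge c_7|\mathcal L|\ge c_8V^{2/3}$.

We insert either estimate in (\ref{Delta}), let $\gamma\to0$ and restore the
units. The result is
\be
s\le B\,\Big[1-c_-\min\Big(1,\frac1{kR}\Big)\Big]
\label{upheavy}
\ee
for all $kR$, with a constant $c_->0$ which depends only on $\nu$.

\subsection{Detectors with Inertial Joints}

We now turn to the construction of good detectors. We start from a blank
$\Lambda$, consisting of one or several separate convex bodies, and cut it
along finitely many families of parallel planes of small spacing $\ell$. Family
$j$ has unit normal $n_j$. Each cut is bridged by a joint across which, at the
frequency $\omega_0$, the displacement jumps by
\be
\ell\,p_j(x)\,W_j\tau n_j .
\label{jump}
\ee
Here $W_j$ is a constant symmetric positive definite matrix and $p_j$ is a
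smooth function. Where $p_j>0$ the joint is a spring. Where $p_j<0$ it is
inertial, and stores kinetic but not elastic energy. We write
$p_\pm=\max(\pm p,0)$.

On scales larger than $\ell$, a free vibration of such a body should obey
\be
\dv\tau+\rho\omega_0^2u=0,\qquad
\varepsilon(u)=C^{-1}\tau+\sum_jp_j\sym(W_j\tau n_j\otimes n_j)+\varepsilon_r,
\label{eff}
\ee
with no traction on $\partial\Lambda$ and with remainder $\varepsilon_r=0$. Its
distance in energy from the field $ex$ should be given by
\be
D=\int_\Lambda\Big\{|\tau-Ce|_*^2
+\sum_j(p_j)_+\,(\tau n_j)\cdot W_j\tau n_j\Big\}.
\label{D}
\ee

In the Appendix we build the joints out of the detector material itself and
prove the following. {\it Let $u$ and $\tau$ be smooth up to the boundary,
satisfy (\ref{eff}), and exert no traction on $\partial\Lambda$. For every
$\gamma$ and every $\epsilon>0$ there is a detector, of volume $V$ within
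$\epsilon$ of $|\Lambda|$, such that}
\be
\sqrt{VB-S}\le\sqrt D+(2+1/\gamma)\,\|C\varepsilon_r\|_*+\epsilon .
\label{carve}
\ee
{\it If $u$ and $\tau$ depend linearly on $e$, and $n_j,W_j,p_j$ do not depend
on $e$, one detector serves for all the polarizations (\ref{pol}) and their
rotations.} The small error in the volume is harmless: we apply the statement
with $\gamma/2$ and then dilate by a factor close to one.

It remains to choose the joints. Let $n_1,\dots,n_6$ point along the five-fold
axes of an icosahedron, a set of directions familiar from isotropic laminates
\cite{fm}. Their mean reproduces the spherical mean of even polynomials of
degree up to four. For any symmetric matrix $A$,
\be
\sum_{i=1}^6n_i\otimes n_i=2\,\one,\qquad
\sum_{i=1}^6(n_i\cdot An_i)\,n_i\otimes n_i=\tfrac25\,[2A+(\tr A)\one].
\label{ico}
\ee
We draw two consequences. The first is
\be
A=\sum_{i=1}^6A_i\,n_i\otimes n_i,\qquad
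A_i=\tfrac54\,n_i\cdot An_i-\tfrac14\tr A .
\label{Ai}
\ee
The second is that the compliance of the material can be written as that of six
families of joints,
\be
C^{-1}\tau=\sum_{i=1}^6\sym(W_i\tau n_i\otimes n_i),\qquad
W_i=\frac{(1+3\nu)\one-5\nu\,n_i\otimes n_i}{2Y}.
\label{W}
\ee
The eigenvalues of $2YW_i$ are $1-2\nu$ and $1+3\nu$, so that $W_i$ is positive
definite for $-1/3<\nu<1/2$. Six inertial families with these matrices and
$p_i=-1$ thus cancel the first term in (\ref{eff}) for every stress. The blocks
deform, but the joints take up the deformation.

Six more families bring the stress to zero at the surface. Let $\tau_0$ be a
constant stress and $\chi$ a smooth function, positive inside $\Lambda$. Put
\be
\tau=\chi\tau_0,\qquad u=-\frac{\tau_0\nabla\chi}{\rho\omega_0^2}.
\label{trial}
\ee
The first equation in (\ref{eff}) holds, and
$\varepsilon(u)=-\sym(\tau_0A)/\rho\omega_0^2$, where $A$ is now the Hessian of
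$\chi$. With a small $\eta>0$ we choose
\be
n_{6+i}=n_i,\qquad W_{6+i}=\one,\qquad
p_{6+i}=-\frac{A_i}{\rho\omega_0^2(\chi+\eta)} .
\ee
None of the twelve families depends on $\tau_0$. By (\ref{Ai}) and (\ref{W}),
the remainder is $\varepsilon_r=\eta\,\varepsilon(u)/(\chi+\eta)$. It tends to
zero in $L^2$ as $\eta\to0$, so that it drops out of (\ref{carve}) however
small $\gamma$ is. For every $\eta$,
\be
D\le\int_\Lambda|\chi\tau_0-Ce|_*^2
+\frac1{\mu k^2}\sum_{i=1}^6|\tau_0n_i|^2\int_\Lambda\chi\,(A_i)_- .
\label{D2}
\ee

For a heavy detector we take as blank the ball of radius $R$, with $\tau_0=Ce$.
We set $\chi=1$ for $r\le R-\delta$ and
\be
\chi=1-\Big(\frac{r-R+\delta}{\delta}\Big)^2\qquad(R-\delta\le r\le R).
\label{chi}
\ee
The jump of $\chi''$ can be rounded off with an arbitrarily small effect on
(\ref{D2}). With $t=n_i\cdot\hat x$,
\be
A_i=\chi''\,\frac{5t^2-1}{4}+\frac{\chi'}{r}\,\frac{3-5t^2}{4}.
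\ee
Both $\chi''$ and $\chi'$ are non-positive. The positive parts of the two
angular factors have spherical means $(1+1/\sqrt5)/6<1/4$ and
$\sqrt{3/20}<2/5$. Since $\int\chi|\chi''|\,dr=4/3\delta$ and
$\int\chi|\chi'|\,dr=1/2$, we find for $\delta\le R/3$
\be
\int_\Lambda\chi\,(A_i)_-\le4\pi R^2\Big(\frac1{3\delta}+\frac1{5R}\Big)
\le4\pi R^2\,\frac2{5\delta},\qquad
\int_\Lambda(1-\chi)^2\le4\pi R^2\,\frac\delta5 .
\ee
We substitute in (\ref{D2}), use $\sum_i|\tau_0n_i|^2=2|Ce|^2$ and choose
$\delta=4/k$. Then (\ref{carve}) gives
\be
s\ge B\Big(1-\frac{c_+}{kR}\Big),\qquad
c_+=\frac35\Big(4+\frac{|Ce|^2}{\mu B}\Big)\qquad(kR\ge12).
\label{lowheavy}
\ee

For a detector of any mass we can take as blank six separate discs, of radius
$L$ and volume $V/6$ each, with normals $n_1,\dots,n_6$. On the disc with
normal $n$ we use $\tau_0=\Pi_nCe$, which exerts no traction on the flat faces.
We let $\chi$ depend only on the distance from the axis of the disc, and fall
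to zero as in (\ref{chi}) in a rim of width $1/k$. Outside the rim $A=0$, and
inside it $A=O(k^2)$. Hence (\ref{D2}) becomes
\be
\frac DV\le B-\frac16\sum_{i=1}^6|\Pi_{n_i}Ce|_*^2+O\Big(\frac{B}{kL}\Big)
=B-P+O\Big(\frac{B}{kL}\Big),
\ee
where we have applied (\ref{ico}) to (\ref{plane}). Making the discs wide and
thin, we obtain
\be
s\ge P\qquad\text{for all }kR .
\label{lowlight}
\ee
No sky average was taken in deriving (\ref{lowheavy}) and (\ref{lowlight}).
Each design approaches or exceeds its bound for every direction and for both
kinds of wave.

\subsection{Maximal Cross Sections for Tensor and Scalar GWs}

Let $F_{\max}$ and $H_{\max}$ be the coefficients (\ref{coef}) which correspond
to the optimum (\ref{opt}). For $kR\ge12$, the bounds (\ref{upheavy}) and
(\ref{lowheavy}) give our main result,
\be
\frac{2\pi}{1+\nu}\Big(1-\frac{18}{5kR}\Big)\le F_{\max}
\le\frac{2\pi}{1+\nu}\Big(1-\frac{c_-}{kR}\Big),
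\label{mainF}
\ee
\be
\frac{\pi}{(1+\nu)(1-2\nu)}\Big(1-\frac{c_+}{kR}\Big)\le H_{\max}
\le\frac{\pi}{(1+\nu)(1-2\nu)}\Big(1-\frac{c_-}{kR}\Big).
\label{mainH}
\ee
For scalar waves and $\nu=1/3$ one has $Ce=\mu\operatorname{diag}(6,6,4)$ and
$c_+=34/5$. Letting $kR\to\infty$ proves (\ref{sup}). For $kR\to0$, the bounds
(\ref{uplight}) and (\ref{lowlight}) meet and give
\be
F_{\max}=\frac{2\pi(7-5\nu)}{15(1-\nu^2)}+O(kR),\qquad
H_{\max}=\frac{\pi(9+5\nu)}{15(1-\nu^2)}+O(kR).
\label{mainlight}
\ee
Table~\ref{tab} lists the values for $\nu=1/3$. For the spheres, $F$ and $H$
belong to the fundamental quadrupole and monopole resonances, which have
different frequencies. In the other rows they belong to the same line.

\begin{table}[htb]
\caption{Values of $F$ and $H$ for $\nu=1/3$}
\label{tab}
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Detector & $F$ & $H$\\ \hline
Solid sphere \cite{bbcfl} & 2.98 & 4.55\\
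Hollow sphere, ratio of radii $0.9$ \cite{cfls} & 1.04 & 2.10\\ \hline
Optimum, $kR\to0$ & $4\pi/5=2.51$ & $4\pi/5=2.51$\\
Optimum, $kR=20$ & $\ge3.86$ & $\ge4.66$\\
Optimum, $kR=100$ & $\ge4.54$ & $\ge6.58$\\
Optimum, $kR\to\infty$ & $3\pi/2=4.71$ & $9\pi/4=7.07$\\ \hline
\end{tabular}
\end{center}
\end{table}

We close this section with two extensions. The first concerns the shape of the
spectrum. Take several balls, with prescribed fractions of the total mass, tune
their joints to different frequencies, and connect them by thin wires. For each
frequency the argument of the Appendix applies, with $u=\tau=0$ on the other
balls. As the mass grows, each line acquires its prescribed fraction of
(\ref{sumrule}). Any distribution of the sum rule over frequency can therefore
be approximated by a heavy detector.

The second concerns other materials. For one given $e$, the limit $S/V\to e:Ce$
can be reached with any positive definite $C$, which includes crystals and the
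range $\nu\le-1/3$. Let $\tau_0=Ce$. The matrix $\sym(\tau_0e)$ has positive
trace, so there is an orthonormal basis $n_1,n_2,n_3$ in which its diagonal
entries are equal and positive. The vectors $y_i=\tau_0n_i$ and $v_i=en_i$ then
obey $y_i\cdot v_i>0$. The matrices
\be
W_i=\frac{v_i\otimes v_i}{y_i\cdot v_i}
+\frac1B\Big(\one-\frac{y_i\otimes y_i}{|y_i|^2}\Big)
\ee
are positive definite and satisfy $\sum_i\sym(W_i\tau_0n_i\otimes n_i)=e$.
These three families replace the six of (\ref{W}), and the rest of the
construction for the ball is unchanged.

\section{Detectability of Scalar and Tensor Bursts}

Let us see what these cross sections imply for a short burst with Fourier
transform $\tilde h(\omega)=\int h(t)\exp(i\omega t)\,dt$. The energy left in a
narrow line, initially at rest, is
$\Delta E=\frac18\omega_0^2S|\tilde h(\omega_0)|^2$. Following \cite{bbcfl}, we
take $\Delta E=\hbar\omega_0$ as the threshold of a quantum limited linear
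readout. For a scalar burst this corresponds to
\be
|\tilde h(\omega_0)|_{\min}
=\Big(\frac{4\pi\hbar}{H\,Mv_s^2\,\omega_0}\Big)^{1/2},
\ee
and for a tensor burst $H$ is replaced by $F/2$. At equal total mass, material
and frequency, the distance reached scales as $\sqrt H$ or $\sqrt F$.

We compare with an array of solid spheres whose signals are combined
coherently. For $\nu=1/3$, a heavy jointed ball gains a factor approaching
$1.55$ in the scalar and $1.58$ in the tensor cross section. This is about
$1.25$ in distance and nearly $2$ in surveyed volume, and no other shape can
gain more. The array must moreover be tuned to one kind of wave or the other,
whereas the ball is optimal for both. At low frequencies, the six discs exceed
the fundamental modes of the hollow sphere in Table~\ref{tab} by the factors
$2.4$ for tensor and $1.2$ for scalar waves. On the other hand,
(\ref{mainlight}) shows that no detector with $kR\ll1$ can match the
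sky-averaged coefficients of the solid sphere.

As an example, take the molybdenum sphere of \cite{bbcfl}, with $R=0.9$ m and
$v_s=5600$ m/s, and set $\nu=1/3$. The values $kR=20$ and $kR=100$ correspond
to about $12$ kHz and $60$ kHz. In the second case
$\omega_0R/c\simeq10^{-3}$, so that the long wavelength approximation remains
accurate well into the heavy regime.

\section{Summary and Conclusions}

We have studied the largest cross section which a given mass of a given
material can present to scalar and tensor GWs at a given frequency. For a heavy
detector it is the whole elastic sum rule, apart from an unavoidable relative
loss of order $1/kR$, as expressed by (\ref{mainF}) and (\ref{mainH}). For a
light detector only plane stresses contribute, and the optimum is
(\ref{mainlight}). The tensor results carry over to General Relativity in the
limit $\obd\to\infty$.

These are statements about ideal linear elasticity. The limiting values are
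approached by finer and finer structures, and the resonance is an arbitrarily
narrow group of modes which need not be exactly degenerate. The jointed bodies
are very soft under static loads. Their suspension, readout and mechanical
losses have not been considered, and we do not propose them as engineering
designs. The optimum for $kR$ of order one also remains to be determined. In
particular, our bounds do not decide whether the solid sphere is optimal at its
own value of $kR$.

\appendix
\section{Appendix}

Here we construct the joints and prove (\ref{carve}). There are three small
lengths: the spacing $\ell$ of the planes, the width $a$ of the cuts, and the
spacing $b$ of the fibres. We let first $b\to0$, then $a\to0$, and finally
$\ell\to0$. The constants in $O(\ell)$ are independent of all three. Those in
$O(1)$, $O(a)$ and $O(\sqrt a)$ may depend on $\ell$, but not on $a$ or $b$.
All the fields below are linear in $(u,\tau)$ and the geometry does not depend
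on them, so that the estimates are uniform in $e$. Until the last paragraph
$\Lambda$ is a single convex body.

\paragraph{Reduction to a trial field.}
Suppose that $U\in H^1(\Omega)$ satisfies
\be
|\E(U,\varphi)-\omega_0^2(U,\varphi)|\le\delta_0\|\varphi\|_\Omega,\qquad
\|\varphi\|_\Omega^2=\E(\varphi,\varphi)+\omega_0^2(\varphi,\varphi),
\label{res}
\ee
for all $\varphi\in H^1(\Omega)$. Expanding $U=\sum U_Nu_N$, we get
\be
\sum_N(\omega_N-\omega_0)^2U_N^2\le
\sum_N\frac{(\omega_N^2-\omega_0^2)^2}{\omega_N^2+\omega_0^2}\,U_N^2
\le\delta_0^2 .
\ee
Outside the band $\omega_N\le(1+1/\gamma)|\omega_N-\omega_0|$. The part of $U$
outside the band thus has energy norm at most $(1+1/\gamma)\delta_0$. Using the
other part as $v$ in (\ref{dist}), we obtain
\be
\sqrt{VB-S}\le\|C\varepsilon(U)-Ce\|_*+(1+1/\gamma)\,\delta_0 .
\label{red}
\ee

\paragraph{The blocks.}
If there are $J$ families, the planes of family $j$ are those on which
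$n_j\cdot x/\ell-j/2J$ is an integer. We orient parallel normals alike, so that
no two planes coincide. The planes divide $\Lambda$ into finitely many convex
cells. With $\{\cdot\}$ the fractional part, define in the cells
\be
U=u-\ell\sum_jp_j\,W_j\tau n_j\,\big\{n_j\cdot x/\ell-j/2J\big\}.
\ee
This field is smooth in each cell and has the jump (\ref{jump}) across the
planes. By (\ref{eff}),
\be
C\varepsilon(U)-\tau=C\varepsilon_r+O(\ell),\qquad
\dv\tau+\rho\omega_0^2U=O(\ell).
\label{cells}
\ee
For each plane which meets the interior of $\Lambda$ we remove the slot
$0\le z\le a$, where $z$ is the signed distance from the plane. What is left of
a cell is a convex block.

Each plane is tiled by squares of side $N_0a$, with $N_0$ a large fixed number.
We retain a tile if the box over it with $-a\le z\le2a$ lies in $\Lambda$ and
meets no other slot. The area of the slot walls not covered by retained tiles
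tends to zero with $a$. In particular, for small $a$ any two cells with a
common face share a retained tile.

\paragraph{The fibres.}
Fix a retained tile and drop the index $j$. Choose a basis $d_1,d_2,d_3$, the
same for the whole family, with
\be
d_\alpha\cdot n=1,\qquad d_\alpha\cdot Wd_{\alpha'}=m_\alpha\delta_{\alpha\alpha'} .
\ee
It is obtained by applying $W^{-1/2}$ to an orthonormal basis whose vectors make
equal angles with $W^{-1/2}n$, and rescaling. We evaluate $p$ and
$\tau n=\sum_\alpha T_\alpha d_\alpha$ at the centre of the tile.

The slot over the tile is bridged by three bundles of fibres, one for each
$\alpha$. We describe one of them and drop $\alpha$ as well. Let $d^\perp$ be a
unit vector orthogonal to $d$ and $n$. Let $f$ be a fixed smooth function with
compact support in $(0,1/2)$ and $\int(f'')^2=1$. Define
\be
\frac1\beta=2N_0^2+\frac{\ell\,p_+m}{a\,|d\otimes d|_*^2},\qquad
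\kappa^2=\ell\,p_-m\,\beta\rho\omega_0^2,
\label{beta}
\ee
\be
X(z)=z\,d+\kappa\,a^{3/2}f(z/a)\,d^\perp,\qquad 0\le z\le a .
\ee
The base of the bundle is a square of side $a$ in the tile. We divide it into
squares of side $b$, and keep in each the concentric square of area
$N_0^2\beta b^2\le b^2/2$. Translating these along the curve $X$ sweeps out the
fibres. Their feet cover the fraction $\beta$ of the tile. The fibres are
straight and sparse if $p>0$, and slightly curved if $p<0$.

The number $N_0$ is chosen so that, for small $a$, the three bundles stay above
the tile without touching. Blocks and fibres together form a connected
Lipschitz region $\Omega$, whose volume tends to $|\Lambda|$ as $a\to0$.

\paragraph{The fields in a fibre.}
In the fibres of the bundle we use the stress
\be
\tau_f=\frac T\beta\,X'\otimes X',\qquad
\dv\tau_f=\frac T\beta\,X''=\frac{T\kappa}{\beta\sqrt a}\,f''(z/a)\,d^\perp ,
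\label{tauf}
\ee
where the second formula follows from $X'\cdot n=1$. This stress exerts no
traction on the sides of a fibre, to which $X'$ is tangent. At both ends
$\tau_fn=Td/\beta$.

Let $U_-$ and $U_+$ be the values of $U$ in the two blocks at the ends of the
centre line of a fibre. By (\ref{jump}),
\be
(U_+-U_-)\cdot d=K+O(a),\qquad K=\ell\,p\,m\,T .
\label{K}
\ee
We need a displacement $U_0(z)$ of the centre line, with $U_0(0)=U_-$ and
$U_0(a)=U_+$, such that
\be
U_0'\cdot X'=X'\cdot(C^{-1}\tau_f)X'+O(1),\qquad
\dv\tau_f+\rho\omega_0^2U_0=O(1).
\label{line}
\ee
If $p>0$ we take $U_0$ linear in $z$. Both sides of the first equation are then
$K/a+O(1)$, by (\ref{K}) and (\ref{beta}). The second holds because $X''=0$.

If $p\le0$ we take
\be
U_0=U_-+\psi_1\Big(U_+-U_--\frac{Kd}{|d|^2}\Big)+\psi_2\,\frac{Kd}{|d|^2}
-\frac{T\kappa}{\beta\rho\omega_0^2\sqrt a}\,f''\,d^\perp ,
\label{U0}
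\ee
with all functions evaluated at $z/a$. Here $\psi_1$ rises smoothly from $0$ to
$1$ within $(1/2,1)$, and $\psi_2(t)=-\int_0^tf'f'''$. Integration by parts
gives $\psi_2(1)=1$, so that the end values are correct. The last term of
(\ref{U0}) cancels $\dv\tau_f$ and the other terms are bounded, which proves
the second equation in (\ref{line}). By (\ref{beta}), the last term contributes
$Kf'f'''/a$ to $U_0'\cdot X'$, and this is cancelled by the term with $\psi_2$.
Since $X'=d$ wherever $\psi_1'\ne0$, there remains
\be
U_0'\cdot X'=\psi_1'\,[(U_+-U_-)\cdot d-K]/a=O(1).
\ee
As $\tau_f=O(1)$ in this case, the first equation holds too.

We next extend $U_0$ to the whole fibre. By (\ref{line}), we can add to
$C^{-1}\tau_f$ an $O(1)$ multiple of $X'\otimes X'$ so as to obtain a symmetric
matrix $E(z)$ for which $v=U_0'-EX'$ is orthogonal to $X'$. The matrix
\be
Q(z)=E+\frac{v\otimes X'-X'\otimes v}{|X'|^2}
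\ee
satisfies $\sym Q=E$ and $QX'=U_0'$. Let $y$ be the offset of a point from the
centre line at the same $z$, so that $|y|\le b$ and
$\nabla y=\one-X'\otimes n$. We put
\be
U=U_0(z)+Q(z)y,\qquad\text{which gives}\qquad\nabla U=Q+Q'y\otimes n .
\ee

On an end face this field differs from that of the block by a smooth function
of $y$ which vanishes at $y=0$. At fixed $a$, that function is of order $b$ and
has bounded gradient. We remove the mismatch by adding the function, multiplied
by a cutoff which falls linearly from $1$ to $0$ over a length $b$ of the
fibre. The strain changes by a bounded amount on a volume which vanishes with
$b$. Now $U$ belongs to $H^1(\Omega)$. The fibres have total volume $O(a)$, so
in the limit $b\to0$
\be
C\varepsilon(U)-\tau_f\quad\text{and}\quad\dv\tau_f+\rho\omega_0^2U
\quad\text{are }O(\sqrt a)\text{ in }L^2(\text{fibres}).
\label{fib}
\ee

\paragraph{The residual force.}
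Let $\tilde\tau$ equal $\tau$ in the blocks and $\tau_f$ in the fibres.
Integrating by parts in each piece,
\begin{align}
\E(U,\varphi)-\omega_0^2(U,\varphi)={}&
\int_\Omega[C\varepsilon(U)-\tilde\tau]:\varepsilon(\varphi)
-\int_\Omega[\dv\tilde\tau+\rho\omega_0^2U]\cdot\varphi\nonumber\\
&+\int_{\rm walls}g\cdot\varphi .
\label{parts}
\end{align}
The divergence is taken piecewise. Up to a sign, $g$ is $\tau n$ minus the
tractions $T_\alpha d_\alpha/\beta_\alpha$ on the feet of the fibres. By
(\ref{cells}) and (\ref{fib}), the volume terms are at most
$[\,\|C\varepsilon_r\|_*+O(\ell)+O(\sqrt a)\,]\,\|\varphi\|_\Omega$ once $b$ is
small.

For the wall term we use Korn's inequality in the following form \cite{ko}. On
a domain which is star-shaped with respect to a ball, the $H^1$ norm of
$\varphi$ is bounded by the $L^2$ norms of $\varphi$ and
$\varepsilon(\varphi)$, with a constant which depends only on the diameter of
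the domain and the radius of the ball. At fixed $\ell$ there are finitely many
blocks, and each contains a ball independent of $a$. The $H^1$ norm of
$\varphi$ on a block, and the $L^2$ norm of its trace, are therefore
$O(1)\|\varphi\|_\Omega$. No such inequality is needed in the fibres.

We also use the rescaled trace and Poincar\'e inequalities. On a square of side
$t$ in a wall,
\be
\int_{\rm square}|\varphi-\bar\varphi|^2\le{\rm const}\cdot t
\int_{\rm box}|\nabla\varphi|^2,
\label{poinc}
\ee
where $\bar\varphi$ is the mean on the square, and the box lies behind the
square and has depth proportional to $t$.

Write $g=g_1+g_2$, where $g_1$ is obtained by spreading the load of each bundle
evenly over its end square of side $a$. The function $g_2$ has zero mean on each
square of side $b$ and is bounded at fixed $a$. By (\ref{poinc}), its
contribution is of order $\sqrt b\,\|\varphi\|_\Omega$ at fixed $a$. The
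function $g_1$ is $O(1)$, and its mean on a retained tile is $O(a)$ because
$\sum T_\alpha d_\alpha=\tau n$ at the centre. By (\ref{poinc}), the retained
tiles contribute $O(\sqrt a)\|\varphi\|_\Omega$. On the rest of the walls the
$L^2$ norm of $g$ tends to zero with $a$, since the area does. Thus (\ref{res})
holds with a constant $\delta_0$ which tends to $\|C\varepsilon_r\|_*$ in the
three limits.

\paragraph{The energy.}
Per unit area of tile, the integral of $|\tau_f|_*^2$ over one bundle is
\be
\frac{T^2}{\beta}\int_0^a|X'\otimes X'|_*^2\,dz=\ell\,p_+m\,T^2+O(a).
\ee
The three bundles together give $\ell\,p_+(\tau n)\cdot W\tau n+O(a)$. As
$a\to0$ the sum over tiles becomes an integral over each plane, and as
$\ell\to0$ the sum over planes becomes the second term of (\ref{D}). The norm
of the constant $Ce$ on the fibres is $O(\sqrt a)$, and the blocks give the
first term of (\ref{D}). Hence $\|\tilde\tau-Ce\|_*^2\to D$. With (\ref{cells})
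and (\ref{fib}) we find
\be
\limsup\|C\varepsilon(U)-Ce\|_*\le\sqrt D+\|C\varepsilon_r\|_* .
\ee
Substitution in (\ref{red}) proves (\ref{carve}).

If $\Lambda$ consists of several bodies, we treat each as above and then fix
$\ell$, $a$ and $b$. The field $U$ is Lipschitz and extends to a Lipschitz
field on all of space. We connect the bodies by wires of total volume $V_w$
and use this extension on them. The quantities $\delta_0$ and
$\|C\varepsilon(U)-Ce\|_*$ grow by at most a constant times $\sqrt{V_w}$, and
(\ref{carve}) follows for sufficiently thin wires.

\begin{thebibliography}{99}
\bibitem{jbd} P. Jordan, Z. Phys. {\bf 157} (1959) 112; C. Brans and
R.H. Dicke, Phys. Rev. {\bf 124} (1961) 925.
\bibitem{wp} R.V. Wagoner and H.J. Paik, in {\it Proc. of the Int. Symposium on
Experimental Gravitation} (Accademia Nazionale dei Lincei, Rome, 1977).
\bibitem{lobo} J.A. Lobo, Phys. Rev. D {\bf 52} (1995) 591.
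\bibitem{bbcfl} M. Bianchi, M. Brunetti, E. Coccia, F. Fucito and J.A. Lobo,
Phys. Rev. D {\bf 57} (1998) 4525, gr-qc/9709045.
\bibitem{mn} M. Maggiore and A. Nicolis, Phys. Rev. D {\bf 62} (2000) 024004,
gr-qc/9907055.
\bibitem{cfflo} E. Coccia, V. Fafone, G. Frossati, J.A. Lobo and J.A. Ortega,
Phys. Rev. D {\bf 57} (1998) 2051.
\bibitem{cfls} E. Coccia, F. Fucito, J.A. Lobo and M. Salvino, {\it Scalar GW
detection with a hollow spherical antenna}, gr-qc/9910066.
\bibitem{db} V. Domcke and I.M. Bloch, {\it Halbach magnetic Weber bars},
arXiv:2607.29388.
\bibitem{fhkm} L. Fischer, W. Hillert, T. Krokotsch and G. Moortgat-Pick,
{\it Optimizing superconducting microwave cavities for gravitational wave
sensing}, arXiv:2608.29293.
\bibitem{moh} M. Mohsenvand, {\it Absorption of impulsive gravitational fronts
by matter and by black holes}, arXiv:2612.16383, Sections 3.3 and 3.4, and
references therein.
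\bibitem{swp} Y.N. Srivastava, A. Widom and G. Pizzella, {\it Electronic
enhancements in the detection of gravitational waves by metallic antennae},
gr-qc/0302024.
\bibitem{mbh} G.W. Milton, M. Briane and D. Harutyunyan, {\it On the possible
effective elasticity tensors of 2-dimensional and 3-dimensional printed
materials}, arXiv:1606.03305; see also G.W. Milton and M. Camar-Eddine,
arXiv:1712.02292.
\bibitem{smith} M.C. Smith, IEEE Trans. Automat. Control {\bf 47} (2002) 1648.
\bibitem{yhk} C. Yilmaz, G.M. Hulbert and N. Kikuchi, Phys. Rev. B {\bf 76}
(2007) 054309.
\bibitem{ms} G.W. Milton and P. Seppecher, {\it A metamaterial having a
frequency dependent elasticity tensor and a zero effective mass density},
arXiv:1105.0941.
\bibitem{bfnt} M. van den Berg, V. Ferone, C. Nitsch and C. Trombetti, {\it On
P\'olya's inequality for torsional rigidity and first Dirichlet eigenvalue},
arXiv:1602.04618.
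\bibitem{hs} Z. Hashin and S. Shtrikman, J. Mech. Phys. Solids {\bf 11} (1963)
127.
\bibitem{bk} B. Bourdin and R.V. Kohn, J. Mech. Phys. Solids {\bf 56} (2008)
1043.
\bibitem{fm} G.A. Francfort and F. Murat, Arch. Rational Mech. Anal. {\bf 94}
(1986) 307.
\bibitem{ko} V.A. Kondrat'ev and O.A. Oleinik, Russian Math. Surveys {\bf 43},
no.~5 (1988) 65.
\end{thebibliography}

\end{document}
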